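# Accelerated Riemannian optimization with a global convergence guarantee for quantum states, measurements, and channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many problems of quantum information science are posed on the Stiefel manifold of isometric matrices or on the cone of positive-definite matrices, where first-order Riemannian methods are useful but have weak guarantees. We construct such a method for maximizing a logarithmic likelihood over all quantum states, measurements, or channels. We prove that it reaches the global optimum with a certified error $\varepsilon$ in $\widetilde O\big(\varepsilon^{-1/2}+(r/\varepsilon)^{1/3}\big)$ steps, where $r$ is at most the size of the density or Choi matrix. Nothing is assumed about the rank of the solution, spectral gaps, or the smallest outcome probability. The best earlier first-order guarantees of this generality scale as $1/\varepsilon$. The result covers state, process, and detector tomography, optimal error recovery, and minimum-error state discrimination.

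## I. Introduction

Gradient-based optimization has become a routine tool in quantum physics, and Riemannian geometry lets it respect physical constraints. Complex Stiefel manifolds were proposed for the optimization of quantum channels in Ref. [1]. Luchnikov, Krechetov, and Filippov [2] combined automatic differentiation with first-order methods on these manifolds and on the cone of positive-definite matrices. They demonstrated the approach numerically on problems ranging from tensor networks (see also Ref. [3]) to maximum likelihood tomography, and suggested optimization over channels as a further application. They did not bound the number of iterations or show that a global optimum is reached.

Such bounds are difficult to obtain because the gradient of the logarithmic likelihood is unbounded and the optimum often lies on the boundary of the cone. Projected gradient methods [4, 5] and second-order Riemannian methods [6] are fast in numerical tests. The best unconditional first-order bound known to us for tomography of an $n$-dimensional state is $(\log n)/\varepsilon$ iterations. It is due to Lin, Cheng, and Li [7], whose method was generalized in Refs. [8, 9]. For linear figures of merit on channels and measurements, the standard tools are the iterations of Refs. [10, 11]. Ru, Li, Gao, and Jiang [12] recently proved that they converge globally, and that $O(1/\varepsilon)$ iterations suffice asymptotically for each fixed problem. For the related packing and covering linear programs, an accelerated method has just been found [13].

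In this work, we go below the $1/\varepsilon$ scaling for all these quantum problems with a single algorithm. Consider a channel with input dimension $d$ and an $n\times n$ Choi matrix, and a likelihood with $m$ distinct outcomes. States correspond to $d=1$ and linear figures of merit to $m=1$. For every instance and every $0<\varepsilon\le 1/2$, the algorithm returns an isometry, together with a certificate that its error is at most $\varepsilon$, after

$$
N=O\!\left(L^2\left[\frac1{\sqrt\varepsilon}+\Big(\frac r\varepsilon\Big)^{1/3}+\log L\right]\right),\qquad r=\max\{d,\min(m,n)\},\quad L=\log\frac{2n}{\varepsilon}
\tag{1}
$$

steps. The implied constant is absolute. A step costs as much as one gradient of the likelihood and $O(L)$ diagonalizations of $n\times n$ matrices. Below, $\widetilde O$ hides powers of $L$.

Several ingredients are known. The momentum scheme is Nesterov's [14, 15]. Counting long steps separately comes from Ref. [16], and damping the momentum from Ref. [17]. The outer loop is an augmented Lagrangian method [18]. Bounded multipliers and outcome-dependent preconditioning are in the spirit of Refs. [19, 20]. The new ingredient is the inequality of Section IV C. It shows that a negative term, usually discarded in the analysis of momentum, absorbs most of the curvature of the likelihood and of the isometry constraint. The dimension then enters only at fourth order in the step length.

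Section II states the problem, and Section III describes the geometry of the cone. In Section IV, we replace the problem by a surrogate on the cone and derive its properties. Section V presents the algorithm and proves Eq. (1). Section VI contains applications and comparisons, and Section VII concludes.

## II. Likelihood optimization on the Stiefel manifold

A channel from $\mathbb C^d$ to $\mathbb C^{d'}$ has a Stinespring isometry $V:\mathbb C^d\to\mathbb C^{d'}\otimes\mathbb C^n$, where $n=dd'$. Reshape it into the $n\times n$ matrix $W_{(j,b),e}=V_{(b,e),j}$. Then $J=WW^\dagger$ is the Choi matrix. Writing $X_{\rm in}$ for the partial trace of a matrix $X$ over the output, we have $J_{\rm in}=(V^\dagger V)^T=I$. Conversely, any $J\ge0$ with $J_{\rm in}=I$ gives an isometry through $W=J^{1/2}$.

In expressions with $n\times n$ matrices, a $d\times d$ matrix $U$ stands for $U\otimes I$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$.

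Given nonzero matrices $M_1,\dots,M_m\ge0$ and weights $w_i>0$ with $\sum_iw_i=1$, we consider the problem

$$
\begin{aligned}
&\text{minimize}\quad f(J):=-\sum_{i=1}^m w_i\log{\rm tr}(M_iJ)\\
&\text{subject to}\quad V^\dagger V=I,
\end{aligned}
\tag{2}
$$

and denote its minimum by $f_*$. Lower bounds on $f_*$ come from the following objects.

**Definition 1.** A dual pair $(y,\tau)$ consists of numbers $y_i>0$ and a $d\times d$ density matrix $\tau>0$ such that $\sum_iw_iy_iM_i\le\tau\otimes I$. Its value is $g(y)=\sum_iw_i\log y_i$.

For every channel, concavity of the logarithm gives

$$
f(J)-g(y)=-\sum_iw_i\log\big[y_i\,{\rm tr}(M_iJ)\big]\ge-\log{\rm tr}(\tau J_{\rm in})=0 .
\tag{3}
$$

Hence the computable number $f(J)-g(y)$ bounds the error $f(J)-f_*$. We start from the dual pair and the channel

$$
y_i^0=\frac1{d\,{\rm tr}M_i},\qquad\tau^0=\frac Id,\qquad J^0=\frac I{d'} .
\tag{4}
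$$

They satisfy $y_i^0\,{\rm tr}(M_iJ^0)=1/n$, so $f_*-g(y^0)\le\log n$.

## III. Riemannian geometry of the cone

Fix a matrix $P>0$ and write $\widetilde Z=P^{1/2}ZP^{1/2}$ and $\mu(Z)={\rm tr}(PZ)$.

**Definition 2.** The preconditioned Bogoliubov–Kubo–Mori metric at a point $Z>0$ assigns to Hermitian tangent vectors $\xi,\xi'$ the inner product ${\rm tr}\big[\widetilde\xi\;{\rm d}\log_{\widetilde Z}(\widetilde\xi')\big]$, where ${\rm d}\log$ is the differential of the matrix logarithm.

A Euclidean gradient $G$ corresponds to the Riemannian gradient $\xi$ with ${\rm d}\log_{\widetilde Z}(\widetilde\xi)=P^{-1/2}GP^{-1/2}$. As a retraction we take the log-Euclidean exponential map used in Ref. [2], namely $\widetilde Z\mapsto\exp[\log\widetilde Z+{\rm d}\log_{\widetilde Z}(\widetilde\xi)]$. A descent step of size $s$ then leads to the point $Z'$ with

$$
\log\widetilde Z'=\log\widetilde Z-sP^{-1/2}GP^{-1/2}.
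\tag{5}
$$

This is the matrix exponentiated gradient update [21] in the variable $\widetilde Z$. We measure the step by the relative entropy $D={\rm tr}[\widetilde Z'(\log\widetilde Z'-\log\widetilde Z)-\widetilde Z'+\widetilde Z]$. Substitution of Eq. (5) yields

$$
s\,{\rm tr}(GZ')+D=\mu(Z)-\mu(Z').
\tag{6}
$$

For any $Z,Z'>0$, the relative entropy also controls the change of a matrix square root. Put $W=P^{-1/2}\widetilde Z^{1/2}$ and $W+E=P^{-1/2}\widetilde Z'^{1/2}$, so that $Z=WW^\dagger$ and $Z'=(W+E)(W+E)^\dagger$. Let $p_j,|j\rangle$ and $p'_k,|k'\rangle$ be the eigenvalues and eigenvectors of $\widetilde Z$ and $\widetilde Z'$. Since $p'\log(p'/p)-p'+p\ge(\sqrt{p'}-\sqrt p)^2$, we get

$$
D\ge\sum_{j,k}|\langle j|k'\rangle|^2\Big(\sqrt{p'_k}-\sqrt{p_j}\Big)^2={\rm tr}(E^\dagger PE).
\tag{7}
$$

## IV. Surrogate problem on the cone of positive-definite matrices

### A. Surrogate function and preconditioner

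Fix a dual pair $(y,\tau)$ and an accuracy parameter $T\ge2$. Put $\ell=\log(4nT^2)>2$ and $\nu=\ell/T$, and define

$$
Q_i=y_i\tau^{-1/2}M_i\tau^{-1/2},\qquad S=I-\sum_iw_iQ_i\ge0,\qquad\kappa_i(X)={\rm tr}(Q_iX).
\tag{8}
$$

On Hermitian $d\times d$ matrices we use the norm $\|U\|_\tau=\sqrt{{\rm tr}(\tau U^2)}$ and its dual $\|\omega\|_*=\max_{\|U\|_\tau\le1}{\rm tr}(U\omega)$. The surrogate is the nonnegative convex function

$$
F(X)={\rm tr}(SX)+\sum_iw_i\,h\big(\kappa_i(X)\big)+\tfrac14\|X_{\rm in}-\tau\|_*^2,\qquad X\ge0 .
\tag{9}
$$

Here $h$ is a Huber function: $h(\kappa)=(\kappa-1)^2/4$ for $0\le\kappa\le2$, and $h(\kappa)=(2\kappa-3)/4$ for $\kappa\ge2$. Note that $F(0)=1/2$. Both penalties have variational forms,

$$
h(\kappa)=\max_{|u|\le1/2}\big[u(1-\kappa)-u^2\big],\qquad\tfrac14\|\omega\|_*^2=\max_U\big[{\rm tr}(U\omega)-\|U\|_\tau^2\big].
\tag{10}
$$

At a point $Y$, the maximizers $u_i(Y)$ and $U(Y)$ are determined by

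$$
u_i=\max\Big\{-\frac12,\frac{1-\kappa_i(Y)}2\Big\},\qquad\tau U+U\tau=Y_{\rm in}-\tau,
\tag{11}
$$

and $\|Y_{\rm in}-\tau\|_*=2\|U(Y)\|_\tau$. The tangent to $F$ at $Y$ is therefore $X\mapsto\gamma(Y)-\|U(Y)\|_\tau^2+{\rm tr}[G(Y)X]$, where

$$
G(Y)=S-\sum_iw_iu_iQ_i+U,\qquad\gamma(Y)=\sum_iw_i(u_i-u_i^2)-{\rm tr}(\tau U).
\tag{12}
$$

We choose the preconditioner

$$
P=P_0+\sum_iw_ic_iQ_i,\qquad P_0=I+\frac{\tau^{-1}}d,\qquad c_i=\min\Big\{\frac{{\rm tr}\,Q_i}r,\frac1{rw_i},\frac1{4\nu}\Big\}.
\tag{13}
$$

The inequality $\sum_iw_iQ_i\le I$ has two consequences. First, $\sum_iw_ic_i\le\min(m,n)/r\le1$. Second, for each $i$ either $\|Q_i\|\le rc_i$ or $c_i=1/(4\nu)$.

### B. Return to the Stiefel manifold

A point $X>0$ with a small value of $F$ gives a nearly optimal channel. Define

$$
\Lambda=\tau^{1/2}\big(\tau^{1/2}X_{\rm in}\tau^{1/2}\big)^{-1/2}\tau^{1/2},\qquad J=\Big(1-\frac1T\Big)\tau^{-1/2}\Lambda X\Lambda\tau^{-1/2}+\frac{J^0}T .
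\tag{14}
$$

Since $\Lambda X_{\rm in}\Lambda=\tau$, we have $J_{\rm in}=I$. The normalization by $\Lambda$ is the SVD projection onto the Stiefel manifold [2], applied to the reshaped matrix $\tau^{1/2}X^{1/2}$. It is also a Bures projection [22].

We first estimate the displacement it causes. For $U=\Lambda^{-1}-I\ge-I$ we have $X_{\rm in}=(I+U)\tau(I+U)$. This gives

$$
\|(\Lambda-I)X^{1/2}\|_F^2=\|U\|_\tau^2,\qquad{\rm tr}[U(X_{\rm in}-\tau)]={\rm tr}[\tau(2U^2+U^3)]\ge\|U\|_\tau^2,
$$

so $\|(\Lambda-I)X^{1/2}\|_F\le\|X_{\rm in}-\tau\|_*$.

Next consider $H(X)={\rm tr}(SX)+\sum_iw_i(\sqrt{\kappa_i(X)}-1)^2$. Because $S+\sum_iw_iQ_i=I$, the triangle inequality shows that $\sqrt{H(WW^\dagger)}$ is 1-Lipschitz in $W$ for the Frobenius norm. Using also $(\sqrt\kappa-1)^2\le4h(\kappa)$, we obtain

$$
H(\Lambda X\Lambda)\le2H(X)+2\|X_{\rm in}-\tau\|_*^2\le8F(X).
$$

On density matrices, $H=2-2\sum_iw_i\sqrt{\kappa_i}$ is convex and at most 2. Thus the density matrix $X_J=\tau^{1/2}J\tau^{1/2}$ obeys $H(X_J)\le8F(X)+2/T$.

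Suppose now that $y_i\ge y_i^0/(4T)$ for all $i$. Then $\kappa_i:=\kappa_i(X_J)=y_i{\rm tr}(M_iJ)\ge1/(4nT^2)=e^{-\ell}$. We use the elementary bound

$$
v-1-\log v\le(v-1)^2\big[\tfrac12+\max(0,-\log v)\big],
$$

which for $v<1$ follows by comparing power series in $1-v$. With $v=\sqrt{\kappa_i}$, it gives the familiar comparison $\kappa_i-1-\log\kappa_i\le(2+\ell)(\sqrt{\kappa_i}-1)^2$ between relative entropy and Hellinger distance. Since ${\rm tr}X_J=1$, we arrive at

$$
f(J)-g(y)={\rm tr}(SX_J)+\sum_iw_i(\kappa_i-1-\log\kappa_i)\le2\ell\,\big[8F(X)+2/T\big].
\tag{15}
$$

### C. Effect of one step with momentum

Let $X\ge0$, $Z,Z'>0$, and $0<\theta\le1/2$. Put $Y=(1-\theta)X+\theta Z$ and $X^+=(1-\theta)X+\theta Z'$, and let $D$, $W$, and $E$ be as in Section III. We derive the inequality

$$
F(X^+)-(1-\theta)F(X)-\theta\big(\gamma(Y)+{\rm tr}[G(Y)Z']\big)\le50\,\theta^2(1+rD)D+100\,\theta\nu D .
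\tag{16}
$$

Let $B(X,Y)$ denote $F(X)$ minus the value at $X$ of the tangent at $Y$. The left-hand side of Eq. (16) equals

$$
B(X^+,Y)-(1-\theta)B(X,Y)-\theta\|U(Y)\|_\tau^2 .
\tag{17}
$$

The linear part of $F$ does not contribute to $B$. We treat the two penalties in turn.

**1. The likelihood penalty.** Fix $i$, and let $x,z,z',p,p^+$ be the values of $\kappa_i$ at $X,Z,Z',Y,X^+$. Put $\Delta=|z'-z|$ and $q=(\sqrt{z'}-\sqrt z)^2$, so that $|p^+-p|=\theta\Delta$. The function $b(v)=h(v)-h(p)-h'(p)(v-p)$ is convex and nonnegative, and it vanishes at $p$. We claim that

$$
b(p^+)-(1-\theta)b(x)\le\theta^2q\,\big[8+25\min(q,1/\theta)\big].
\tag{18}
$$

There are three cases.

(a) If $x\ge4$, then $p,p^+\ge2$. The function $h$ is linear there, so $b(p^+)=0$.

(b) If $z\ge x+2\Delta$, then $p-\theta\Delta$ lies at most halfway from $p$ to $x$. Since $h''$ is nonincreasing, $b(p+\theta\Delta)\le b(p-\theta\Delta)$. Convexity then gives $b(p^+)\le b(p-\theta\Delta)\le b(x)/2\le(1-\theta)b(x)$.

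(c) Otherwise, $z<4+2\Delta$. From $q\le\Delta\le q+2\sqrt{qz}$ we get $(\Delta-q)^2\le16q+8q\Delta$. Hence $\Delta^2\le16q+10q\Delta$, which implies $\Delta^2\le32q+100q^2$. As $h''\le1/2$, we have $b(p^+)\le\theta^2\Delta^2/4\le\theta^2(8q+25q^2)$. If $q>1/\theta\ge2$, then $\Delta\le11q$, and $|h'|\le1/2$ gives $b(p^+)\le\theta\Delta\le11\theta q$.

This proves Eq. (18). To sum it over $i$, note that $q_i\le{\rm tr}(E^\dagger Q_iE)$ by the triangle inequality. Equations (7) and (13) then give

$$
\sum_iw_iq_i\le D,\qquad\sum_iw_ic_iq_i\le D,\qquad q_i\le\|Q_i\|D .
$$

The alternative stated after Eq. (13) yields $\min(q_i,1/\theta)\le c_i(rD+4\nu/\theta)$. Thus the likelihood penalty contributes to Eq. (17) at most

$$
\theta^2(8+25rD)D+100\,\theta\nu D .
\tag{19}
$$

**2. The isometry penalty.** Put $\Delta=\|Z'_{\rm in}-Z_{\rm in}\|_*$, $\chi=\|Z_{\rm in}-X_{\rm in}\|_*$, and $\zeta=\|Z_{\rm in}-\tau\|_*$. The remaining part of Eq. (17) is

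$$
\tfrac14\theta^2\Delta^2-\tfrac14(1-\theta)\theta^2\chi^2-\theta\|U(Y)\|_\tau^2 .
\tag{20}
$$

Take any Hermitian $U$ with $\|U\|_\tau=1$ and let $\Xi=UP_0^{-1}U$. The inequalities $P_0^{-1}\le I$ and $P_0^{-1}\le d\,\tau$ imply ${\rm tr}(\tau\Xi)\le1$ and $\|\Xi\|\le{\rm tr}\,\Xi\le d$. Consequently,

$$
\|\Xi\|_\tau\le\sqrt d,\qquad{\rm tr}(\Xi Z_{\rm in})\le1+\sqrt d\,\zeta,\qquad\|P_0^{-1/2}UP_0^{-1/2}\|\le\sqrt d .
\tag{21}
$$

Now ${\rm tr}[U(Z'-Z)]=2\,{\rm Re}\,{\rm tr}(E^\dagger UW)+{\rm tr}(E^\dagger UE)$. Moreover, ${\rm tr}(E^\dagger P_0E)\le D$ and $\|P_0^{-1/2}UW\|_F^2={\rm tr}(\Xi Z_{\rm in})$. Applying the Cauchy–Schwarz inequality and maximizing over $U$, we find $\Delta\le2[D(1+\sqrt d\,\zeta)]^{1/2}+\sqrt d\,D$. Therefore,

$$
\Delta^2\le8D+8\sqrt d\,\zeta D+2dD^2\le8D+66dD^2+\zeta^2/4 .
$$

Finally, $\zeta\le\|Z_{\rm in}-Y_{\rm in}\|_*+\|Y_{\rm in}-\tau\|_*\le\chi+2\|U(Y)\|_\tau$, so $\zeta^2/4\le\chi^2/2+2\|U(Y)\|_\tau^2$. Since $\theta\le1/2$, the negative terms of Eq. (20) absorb these two contributions. Thus Eq. (20) is at most $\theta^2(2+17dD)D$. Adding Eq. (19) and using $d\le r$ proves Eq. (16).

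## V. Riemannian optimization with momentum

### A. Algorithm

The algorithm consists of runs, each with a fixed surrogate. A run ends with either a good channel or a better dual pair.

1. Set $T=2$ and $(y,\tau)=(y^0,\tau^0)$.

2. Start a run. Build $F$ and $P$ from $(y,\tau)$ and $T$, and put
$$
k=\max\{1,(\ell r)^{2/3}T^{-1/3}\},\qquad\eta=\frac1{400k},\qquad\delta=\frac kr .
\tag{22}
$$
Initialize $X=0$, $Z=P^{-1}/n$, $A=\eta$, and $\Gamma=0$.

3. Put $a=\min\{\sqrt{\eta A},1/(400\nu)\}$, $\theta=a/(A+a)$, and $Y=(1-\theta)X+\theta Z$. Evaluate Eqs. (11) and (12) at $Y$.

4. Obtain $Z'$ from Eq. (5) with $G=G(Y)$ and $s=\lambda a$. Take $\lambda=1$ if this gives $D\le\delta$. Otherwise, find $\lambda\in(0,1)$ with $\delta/2\le D\le\delta$ by bisection, and call the step damped.

5. Replace $X$ by $(AX+sZ')/(A+s)$, $Z$ by $Z'$, $A$ by $A+s$, and $\Gamma$ by $\Gamma+s\gamma(Y)$. If $\Gamma<16\ell$ and $A<T$, return to item 3.

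6. If $\Gamma\ge16\ell$, form the sums $\bar u_i=\frac1{2T}\sum s\,u_i(Y)$ and $\bar U=\frac1{2T}\sum s\,U(Y)$ over the steps of the run. With $t=1+{\rm tr}(\tau\bar U)+3\nu$, replace the dual pair by
$$
y_i'=\frac{(1+\bar u_i-\nu c_i)y_i+\nu y_i^0}t,\qquad\tau'=\frac{\tau^{1/2}(I+\bar U+\nu P_0)\tau^{1/2}+\nu\tau^0}t,
\tag{23}
$$
and return to item 2.

7. Otherwise, compute $J$ from Eq. (14). If $f(J)-g(y)\le\varepsilon$, output the isometry of $J$ and the dual pair. If not, double $T$ and return to item 2.

### B. Outcome of a run

Since $A\ge\eta$, we have $a\le A$, so $\theta\le1/2$. Also, $(A+a)\theta^2\le\eta$. Multiplied by $A+a$, the right-hand side of Eq. (16) is thus at most $[50\eta(1+k)+100a\nu]D\le D/2$.

The updated point satisfies $(A+s)X_{\rm new}=(1-\lambda)AX+\lambda(A+a)X^+$. Convexity of $F$ and Eqs. (16) and (6) give

$$
\begin{aligned}
(A+s)F(X_{\rm new})&\le AF(X)+s\gamma(Y)+s\,{\rm tr}[G(Y)Z']+D/2\\
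&=AF(X)+s\gamma(Y)+\mu(Z)-\mu(Z')-D/2 .
\end{aligned}
$$

Initially $AF(X)+\mu(Z)\le2$. Summing over the steps made so far, we obtain

$$
AF(X)+\mu(Z)+\tfrac12\sum D\le\Gamma+2 .
\tag{24}
$$

All terms on the left are nonnegative. We now examine the two ways in which a run can end.

**1. The run ends in item 6.** Before the last step, $\mu(Z)\le17\ell$ by Eq. (24). After it, Eq. (7) and $\delta\le\ell$ give $\mu(Z)\le34\ell+2\delta\le36\ell\le e^{2\ell}/n$.

Let $\Theta=\sum s\,G(Y)$. By Eq. (5), $\widetilde Z=\exp(-P^{-1/2}\Theta P^{-1/2})/n$, so the bound on $\mu(Z)$ implies $\Theta\ge-2\ell P$. We divide this by $2T$ and use $\sum s\le2T$ and $S\ge0$. The result is $S-\sum_iw_i\bar u_iQ_i+\bar U\ge-\nu P$, that is,

$$
\sum_iw_i(1+\bar u_i-\nu c_i)Q_i\le I+\bar U+\nu P_0 .
\tag{25}
$$

Each factor $1+\bar u_i-\nu c_i$ is at least $1/4$, because $|\bar u_i|\le1/2$ and $\nu c_i\le1/4$. In particular, the right-hand side is positive semidefinite. Multiply Eq. (25) by $\tau^{1/2}$ on both sides and add $\nu\sum_iw_iy_i^0M_i\le\nu\tau^0$. The $d\times d$ matrix on the right becomes positive definite with trace $t$. Hence Eq. (23) defines a dual pair.

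The Cauchy–Schwarz inequality and $\sum s\le2T$ give

$$
\sum_iw_i(\bar u_i-\bar u_i^2)-{\rm tr}(\tau\bar U)\ge\frac\Gamma{2T}\ge8\nu .
\tag{26}
$$

In the relevant range, $\log(1+\bar u_i-\nu c_i)\ge\bar u_i-\bar u_i^2-4\nu c_i$. Together with $\log t\le t-1$ and $\sum_iw_ic_i\le1$, this yields

$$
g(y')-g(y)\ge8\nu-4\nu-3\nu=\nu .
\tag{27}
$$

Equation (26) also shows that ${\rm tr}(\tau\bar U)\le1/4$. Since $\nu\ge2/T$, we get $y_i'/y_i^0\ge\nu/(5/4+3\nu)\ge1/(4T)$. The condition $y_i\ge y_i^0/(4T)$ needed for Eq. (15) therefore holds throughout: it is true initially, it is restored by every update, and it survives doubling of $T$.

**2. The run ends in item 7.** Now $A\ge T$ and $\Gamma<16\ell$, so $F(X)\le17\nu$ by Eq. (24). At least one step has been made, so $X>0$. Equation (15) gives

$$
f(J)-g(y)\le300\,\ell^2/T .
\tag{28}
$$

### C. Complexity

A run contains three kinds of steps.

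- An undamped step with $a=\sqrt{\eta A}$ increases $\sqrt A$ by at least $\sqrt\eta/3$. There are at most $60\sqrt{kT}+1$ of them.
- An undamped step with $a=1/(400\nu)$ occurs at most $400\ell+1$ times.
- A damped step has $D\ge\delta/2$. By Eq. (24), applied before the last step, there are at most $68\ell r/k+1$ of them.

With the choice (22), the length of a run is

$$
O\big(\sqrt T+(\ell rT)^{1/3}+\ell\big).
\tag{29}
$$

When a value of $T$ is first used, $f_*-g(y)\le600\ell^2/T$. This follows from Eq. (4) if $T=2$, and from Eq. (28) at $T/2$ otherwise. By Eqs. (3) and (27), at most $600\ell+1$ runs use this value of $T$.

The algorithm stops no later than at the first $T$ with $300\ell^2/T\le\varepsilon$. Thus $T=O(L^2/\varepsilon)$ and $\ell=O(L)$ throughout. Multiplying Eq. (29) by $O(L)$ and summing over $T=2,4,8,\dots$ proves the bound (1).

It remains to estimate the cost of a step. Item 3 requires the $m$ numbers $\kappa_i(Y)$ and one linear combination of the $M_i$. These are the operations of one forward and one backward pass in automatic differentiation, and they cost $O(mn^2+n^3)$ for dense data. The equation for $U$ is solved entrywise in the eigenbasis of $\tau$. Items 2, 6, and 7 cost no more.

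For the bisection, regard $\mu(Z')$ and $D$ as functions of $\lambda$. Equation (6) reads $D=\lambda\mu'(\lambda)-\mu(\lambda)+\mu(0)$, whence

$$
0\le D'(\lambda)=\lambda\mu''(\lambda)\le a^2\|P^{-1/2}GP^{-1/2}\|^2\,\mu(\lambda).
$$

As long as $D\le\delta$, we have $\mu(\lambda)\le36\ell$. The point $Y$ is a convex combination of zero and the iterates $Z$, so $\mu(Y)\le17\ell$. The last inequality in Eq. (21) then gives $2\|U(Y)\|_\tau\le1+17\ell\sqrt d$ and $\|P^{-1/2}GP^{-1/2}\|=O(d\ell)$. Since $\delta\ge1/n$, the admissible values of $\lambda$ fill an interval of length at least $e^{-O(\ell)}$. Bisection finds one in $O(\ell)$ trials, with no new gradient evaluations. A step therefore costs $O(mn^2+Ln^3)$, if arithmetic is exact and a diagonalization is counted as $O(n^3)$.

## VI. Applications

### A. Tomography of states, processes, and detectors

For $d=1$, the matrix $J$ is a density matrix. If $M_i$ are the observed effects and $w_i$ their frequencies in $K$ measurements, then Eq. (2) is the tomography problem of Ref. [2], and $r\le n$.

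A likelihood within a factor $e$ of its maximum corresponds to $\varepsilon=1/K$. The guarantee of Refs. [7, 8] then requires $K\log n$ iterations of cost $O(mn^2+n^3)$. Equation (1) requires $\widetilde O(\sqrt K+(nK)^{1/3})$ steps of the same cost up to a logarithm. This is $\widetilde O(\sqrt K)$ once $K\ge n^2$, that is, once there are as many measurements as parameters of the state.

Process tomography with probe states $\rho_i$ and effects $\Pi_i$ corresponds to $M_i=\rho_i^T\otimes\Pi_i$. Detector tomography corresponds to $\Pi_i=|b_i\rangle\langle b_i|$, where $b_i$ is the recorded outcome. The same bound holds with $n=dd'$, and the output is exactly trace preserving.

### B. Optimal recovery and state discrimination

For $m=1$ and $M_1=C$, the output satisfies ${\rm tr}(CJ)\ge e^{-\varepsilon}\max_{J'}{\rm tr}(CJ')$, where the maximum runs over all channels. The entanglement fidelity of a recovery channel has this form [10]. So does the success probability of discriminating states $\rho_b$ with priors $p_b$, for which $C=\sum_bp_b\rho_b^T\otimes|b\rangle\langle b|$.

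Both quantities are at most one, so an additive error $\varepsilon$ is reached in $\widetilde O(\varepsilon^{-1/2}+(d/\varepsilon)^{1/3})$ steps. Compared with Ref. [12], the exponent of $1/\varepsilon$ is halved. The bound also holds uniformly over all $C$ at every accuracy, whereas the earlier one is asymptotic for a fixed problem.

### C. Remarks on other optimization algorithms

The log-Euclidean gradient descent of Ref. [2] with a fixed step size cannot satisfy Eq. (1). Take a qubit with the single observed effect $|0\rangle\langle0|$ and start from the identity. The iterates stay diagonal, and the logarithm $v$ of the ratio of their diagonal entries evolves as $v\mapsto v+b/(1+e^v)$, with $b$ proportional to the step size. By convexity of the exponential, $e^v$ grows by at most $e^b-1$ per step. The error $\log(1+e^{-v})$ therefore needs $\Omega(1/\varepsilon)$ steps to fall below $\varepsilon$.

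Up to logarithms, Eq. (1) corresponds to the error $N^{-2}+rN^{-3}$. It improves on the rate $1/N$ when $\varepsilon<r^{-1/2}$, and it has no polynomial dependence on the dimension when $\varepsilon\le r^{-2}$. For state tomography with $\varepsilon>r^{-1/2}$, the bound of Refs. [7, 8] remains better. The same threshold appears in Ref. [23], which rules out acceleration for general entropy-smooth functions in dimension $\Omega(N^2)$. That result concerns a different class of functions, so it does not show that the term $rN^{-3}$ is necessary here.

Interior-point methods depend only logarithmically on $1/\varepsilon$, but they solve large Newton systems at each iteration. Our comparison is with first-order methods.

## VII. Conclusions

We have constructed a first-order Riemannian method for likelihoods and linear figures of merit over quantum states, measurements, and channels. It converges to the global optimum on every instance and certifies its own error. To our knowledge, Eq. (1) is the first unconditional bound for these problems that improves on the $1/\varepsilon$ scaling of first-order methods.

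The analysis uses the convexity that becomes available when the Stinespring environment has full dimension. It does not cover the tensor networks and fixed circuits also studied in Ref. [2]. The constants were chosen to keep the derivation short, and the method has not been tested numerically. Whether the term $(r/\varepsilon)^{1/3}$ can be removed remains open.
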